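\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{prop*}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}
\title{A Short Proof of the Correlational Bound for Fermionic 2-Body Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christiansen showed that if $\Phi=\sum_k\lambda_k u_k\wedge v_k$ is a
normalized eigenvector of the 2-body operator of an $N$-fermion state, written
in canonical form, then its eigenvalue obeys
$\Lambda\leq(1+\frac{N-2}{2}\sum_k\lambda_k^4)^{-1}N$. We derive this from a
single application of the Cauchy--Schwarz inequality and the fact that $N$
particles fill at most $N/2$ pairs of orbitals.

Inserting weights in the same inequality also proves his conjecture on
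$\sup_{\|\Psi\|=1}\langle\Phi,\gamma_2^\Psi\Phi\rangle$.
\end{abstract}

\section{Introduction}

Let $\Psi\in\bigwedge^N\mathfrak h$ be a normalized state of $N$ fermions with
separable one-particle Hilbert space $\mathfrak h$, and write $c(\cdot)$ for the
annihilation operators. The 2-body operator of $\Psi$ is the non-negative
trace-class operator $\gamma_2^\Psi$ on $\mathfrak h\otimes\mathfrak h$ with
matrix elements
\begin{equation}\label{eq:Definition}
\langle\varphi_1\otimes\varphi_2,\gamma_2^\Psi(\psi_1\otimes\psi_2)\rangle
=\langle c(\psi_2)c(\psi_1)\Psi,\,c(\varphi_2)c(\varphi_1)\Psi\rangle .
\end{equation}

By a theorem of Yang \cite{Yang-62}, no eigenvalue of $\gamma_2^\Psi$ exceeds
$N$. The entropy and Hilbert--Schmidt norm of $\gamma_2^\Psi$ have since been
estimated in \cite{CarLieReu-16,Christiansen-24}, and Christiansen
\cite{Christiansen-25} recently refined Yang's bound by showing that an
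eigenvalue can be large only if its eigenvector is spread over many pairs of
orbitals. The purpose of this paper is to give a simpler proof of that
refinement.

\subsubsection*{The Canonical Form}

The spread of an eigenvector is measured through the following classical
decomposition \cite{Yang-62,Youla-61}, in which
$u\wedge v=\frac1{\sqrt2}(u\otimes v-v\otimes u)$:

\begin{prop*}
Every normalized $\Phi\in\mathfrak h\wedge\mathfrak h$ can be written as
\[
\Phi=\sum_k\lambda_k\,u_k\wedge v_k,\qquad\lambda_k\geq0,\qquad\sum_k\lambda_k^2=1,
\]
where $u_1,v_1,u_2,v_2,\ldots$ is a finite or countable orthonormal family in
$\mathfrak h$.
\end{prop*}

We call this the canonical form of $\Phi$ and put
$\lambda_{\max}=\max_k\lambda_k$.

\subsection{Main Results}

The statement we reprove is Theorem 1 of \cite{Christiansen-25}:

\begin{thm}[Christiansen]\label{thm:Bound}
Let $N\geq2$ and let $\Psi\in\bigwedge^N\mathfrak h$ be normalized. If
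$\gamma_2^\Psi\Phi=\Lambda\Phi$ for a normalized
$\Phi\in\mathfrak h\wedge\mathfrak h$ with canonical form
$\Phi=\sum_k\lambda_ku_k\wedge v_k$, then
\[
\Lambda\leq\frac{N}{1+\frac{N-2}{2}\sum_k\lambda_k^4}.
\]
\end{thm}

\subsubsection*{Relation to Earlier Arguments}

The proof in \cite{Christiansen-25}, which is the only earlier one we know of,
bounds $\Lambda$ from above in terms of one-particle occupation numbers and then
bounds these from below in terms of $\Lambda$. With
$B=\sum_k\lambda_kc(v_k)c(u_k)$, the first step expands a sum of squares of
cubic operators modelled on the states $(B^*)^n\Omega$, optimizes a parameter to
estimate $BB^*$, and passes to $B^*B$ by computing $[B,B^*]$. The second step
expands another square of a cubic operator.

We keep this outline, but work with the probability that a \emph{pair}
$u_k,v_k$ is occupied. This removes the computations from both steps. The lower
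bound becomes the statement that a diagonal entry of $\gamma_2^\Psi$ is at least
the contribution of one eigenvector. Since it controls pairs, and not just
single orbitals, a weaker upper bound than
\cite[Proposition 4]{Christiansen-25} suffices, and that bound is a direct
consequence of the Cauchy--Schwarz inequality.

The closest precedent for our upper bound is the short proof of
$\gamma_2^\Psi\leq N$ by Carlen, Lieb and Reuvers
\cite[Section 3]{CarLieReu-16}, which also combines Cauchy--Schwarz with a count
of filled pairs. They point out that their estimate loses a factor by ignoring
the exclusion principle between the removed pair and the remaining particles. We
retain this information through the identity \eqref{eq:Swap} below. Estimates of
a similar kind are familiar from the theory of $N$-representability, notably the
$G$-condition \cite{GarPer-64} and the $B$-condition (see \cite{ColYuk-00}), and
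the effect of exclusion on condensation of hard-core bosons is studied in
\cite{TenVedSch-17}. Our proofs do not rely on any of these results.

\subsubsection*{The Conjecture for the Highly Correlated Regime}

With one change, the argument also gives a bound for vectors $\Phi$ which need
not be eigenvectors:

\begin{thm}\label{thm:Conjecture}
Let $N\geq2$. For all normalized $\Psi\in\bigwedge^N\mathfrak h$ and all
normalized $\Phi\in\mathfrak h\wedge\mathfrak h$ with canonical form
$\Phi=\sum_k\lambda_ku_k\wedge v_k$,
\[
\langle\Phi,\gamma_2^\Psi\Phi\rangle\leq
N\Big(1-\frac{N-2}{2}\sum_k\lambda_k^4+\frac12(N\lambda_{\max}^2)^2\Big).
\]
\end{thm}

This proves \cite[Conjecture 3]{Christiansen-25} with the constant $C=\frac12$,
and without the assumptions made there that $N$ is even and
$N\lambda_{\max}^2\leq1$. Under those assumptions,
\cite[Theorem 2]{Christiansen-25} provides a state $\Psi$ satisfying the reverse
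inequality with $-\frac12$ in place of $+\frac12$.

Theorem \ref{thm:Conjecture} plays no role in the proof of Theorem
\ref{thm:Bound}, which is contained entirely in the next section.

\section{Proof of Theorem \ref{thm:Bound}}

Write $M=N/2$ and $\langle A\rangle=\langle\Psi,A\Psi\rangle$, and define
\[
b_k=c(v_k)c(u_k),\qquad p_k=b_k^*b_k,\qquad q_k=1-p_k .
\]
Extend $u_1,v_1,u_2,v_2,\ldots$ to an orthonormal basis of $\mathfrak h$ and
consider the associated Slater determinants. The operator $b_k$ removes the pair
$u_k,v_k$ from a determinant containing both, and annihilates all other
determinants. Hence $p_k$ is the projection onto the determinants containing
this pair. In particular all the $p_k$ and $q_k$ commute, and
\begin{equation}\label{eq:Rules}
q_kb_k=b_k,\qquad q_lb_k=b_kq_l\quad(l\neq k),\qquad
\sum_kp_k\leq M\ \text{ on }{\textstyle\bigwedge^N}\mathfrak h .
\end{equation}
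In words: a pair is absent once removed, removing it does not affect the other
pairs, and $N$ particles fill at most $N/2$ pairs.

By \eqref{eq:Definition} and the first of these rules,
\begin{equation}\label{eq:Swap}
\tfrac12\langle u_k\wedge v_k,\gamma_2^\Psi(u_l\wedge v_l)\rangle
=\langle b_l\Psi,b_k\Psi\rangle
=\langle q_lb_l\Psi,q_kb_k\Psi\rangle
=\langle q_kb_l\Psi,q_lb_k\Psi\rangle .
\end{equation}
We multiply by $\lambda_k\lambda_l$, sum, and apply the Cauchy--Schwarz
inequality.\footnote{If there are infinitely many pairs, sum over $k,l\leq K$
and let $K\to\infty$, using that $\gamma_2^\Psi$ is bounded.} The two resulting
factors are equal, as exchanging $k$ and $l$ turns one into the other, so
\begin{equation}\label{eq:CS}
\tfrac12\langle\Phi,\gamma_2^\Psi\Phi\rangle
=\sum_{k,l}\langle\lambda_kq_kb_l\Psi,\lambda_lq_lb_k\Psi\rangle
\leq\sum_l\lambda_l^2\sum_k\|q_lb_k\Psi\|^2 .
\end{equation}
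By \eqref{eq:Rules}, $\|q_lb_k\Psi\|^2$ equals $\langle p_l\rangle$ for $k=l$
and $\langle q_lp_k\rangle$ for $k\neq l$. The inner sum is therefore
\begin{equation}\label{eq:Count}
\langle p_l\rangle+\Big\langle q_l\sum_{k\neq l}p_k\Big\rangle
\leq\langle p_l\rangle+M\langle q_l\rangle=M-(M-1)\langle p_l\rangle .
\end{equation}

Now we use the eigenvalue equation. As $\gamma_2^\Psi$ is non-negative, it
implies $\gamma_2^\Psi\geq\Lambda|\Phi\rangle\langle\Phi|$, so \eqref{eq:Swap}
with $k=l$ gives
\begin{equation}\label{eq:Diagonal}
\langle p_l\rangle
=\tfrac12\langle u_l\wedge v_l,\gamma_2^\Psi(u_l\wedge v_l)\rangle
\geq\tfrac12\Lambda\lambda_l^2 .
\end{equation}
Since $M\geq1$ and $\sum_l\lambda_l^2=1$, inserting \eqref{eq:Count} and
\eqref{eq:Diagonal} into \eqref{eq:CS} yields
\[
\frac\Lambda2\leq M-(M-1)\frac\Lambda2\sum_l\lambda_l^4 ,
\]
which is the claimed inequality. \hfill$\square$

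\medskip
(The third rule in \eqref{eq:Rules} also holds with $M=\lfloor N/2\rfloor$, so
for odd $N$ the same proof gives Theorem \ref{thm:Bound} with $N-1$ in place of
$N$ on the right-hand side.)

\section{Proof of Theorem \ref{thm:Conjecture}}

We keep the notation above; nothing up to \eqref{eq:Count} required $\Phi$ to be
an eigenvector. Put $a=M-1\geq0$ and $w_k=1+a\lambda_k^2$. As in the Schur test,
we multiply the first vector of each inner product in \eqref{eq:CS} by
$\sqrt{w_l/w_k}$ and the second by $\sqrt{w_k/w_l}$ before applying
Cauchy--Schwarz. As $q_lp_l=0$, this gives
\begin{equation}\label{eq:Weighted}
\tfrac12\langle\Phi,\gamma_2^\Psi\Phi\rangle
\leq\sum_l\frac{\lambda_l^2}{w_l}\sum_kw_k\|q_lb_k\Psi\|^2
=\Big\langle Y+Z\sum_kw_kp_k\Big\rangle ,
\end{equation}
where
\[
Y=\sum_l\lambda_l^2p_l,\qquad Z=\sum_l\frac{\lambda_l^2}{w_l}q_l .
\]
These operators are all diagonal in the Slater basis, and on
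$\bigwedge^N\mathfrak h$ they obey $Y\geq0$, $0\leq Z\leq1$ and
$\sum_kw_kp_k\leq M+aY$. Consequently
\begin{equation}\label{eq:YZ}
Y+Z\sum_kw_kp_k\leq Y+MZ+aY=M(Y+Z).
\end{equation}
The inequality $(1+x)^{-1}\leq1-x+x^2$ for $x\geq0$ implies
\[
p_l+\frac{q_l}{w_l}\leq1-a\lambda_l^2q_l+a^2\lambda_l^4
=1-a\lambda_l^2+a\lambda_l^2p_l+a^2\lambda_l^4 .
\]
Multiplying by $\lambda_l^2$ and summing, with
$\sum_l\lambda_l^4p_l\leq M\lambda_{\max}^4$ and
$\sum_l\lambda_l^6\leq\lambda_{\max}^4$, we obtain
\begin{equation}\label{eq:Final}
Y+Z\leq1-a\sum_l\lambda_l^4+(aM+a^2)\lambda_{\max}^4 .
\end{equation}
Since $a=\frac{N-2}{2}$ and $aM+a^2\leq\frac12N^2$, Theorem
\ref{thm:Conjecture} follows from \eqref{eq:Weighted}, \eqref{eq:YZ} and
\eqref{eq:Final}. \hfill$\square$

\end{document}
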